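\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Frac}{\mathrm{Frac}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\Rep}{\mathsf{Rep}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}

\title{Value groups and the Colmez--Fontaine theorem}
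\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Colmez and Fontaine proved that weakly admissible filtered isocrystals over a $p$-adic field are admissible. We determine how far this extends to non-discrete valuations. It holds over all complete fields with a given value group if and only if that group has no non-zero infinitely $p$-divisible element, whatever the residue field. For defectless fields with separably closed residue field, we show that a condition introduced by Hartl in equal characteristic is necessary and sufficient. We also show that Hartl's condition is not sufficient in the presence of defect.
\end{abstract}

\maketitle

\section{Introduction}

Weak admissibility belongs to linear algebra. It makes sense for a Hodge filtration defined over any field $L$, and its Harder--Narasimhan theory requires no assumption on $L$ \cite{Co19}. Its interest comes from the theorem of Colmez and Fontaine \cite{CF00}: when $L$ is a $p$-adic field, weakly admissible filtered isocrystals are admissible, i.e.\ they come from Galois representations. This may fail over the larger valued fields that occur as residue fields of points on the period domains of Rapoport and Zink \cite{RZ96}. Indeed the admissible locus, constructed by Hartl \cite{Ha13} and Faltings \cite{Fa10}, is usually smaller than the weakly admissible one. Chen, Fargues and Shen \cite{CFS21} classified the basic period domains on which the two loci agree. Here we allow all period domains, and ask over which fields the two loci have the same points.

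In mixed characteristic, the known cases are those of discrete valuations: see \cite{CF00,FF18,Vi24} for perfect residue fields, and \cite{Br06} for a version with connections when the residue field has a finite $p$-basis. We know of no earlier result for non-discrete valuations. In equal characteristic, Hartl \cite[2.5.3]{Ha11} goes much further. When the residue field is algebraically closed, his only assumption on $L$ is
\begin{equation}\tag{H}
\text{if $x\in L^\times$ is a $p^n$-th power in $L$ for every $n$, then $|x|=1$.}
\end{equation}
His proof uses a slope filtration theorem over a Robba ring with coefficients in $L$, for which no substitute is known over a general valued field of characteristic $0$.

Let us set up the problem. Fix an algebraically closed field $k$ of characteristic $p$, put $K=W(k)[\frac1p]$, and let $L$ be a complete extension of $K$, with a valuation $v$ of rank one and $v(p)=1$. Let $C$ be its completed algebraic closure. The Galois group $\Gal_L$ acts on the Fargues--Fontaine curve $X$ of $C^\flat$ and fixes a point $\infty$, whose completed local ring is $B_\dR^+$. An isocrystal $D$ over $k$ gives an equivariant vector bundle $\cE(D)$ on $X$. A $\Gal_L$-stable $B_\dR^+$-lattice $\Xi$ in $D\otimes_KB_\dR$ gives a modification $\cE(D,\Xi)$ of $\cE(D)$ at $\infty$. These lattices are the right version of Hodge filtrations over a general $L$. They are the same thing as filtrations on $D_L$ when $L/K$ is finite, and they include, for every $L$, the filtrations with two consecutive weights that come up for $p$-divisible groups. The pair $(D,\Xi)$ is \emph{admissible} if $\cE(D,\Xi)$ is trivial, that is, if it has degree $0$ and no subbundle of positive degree. It is \emph{weakly admissible} if it passes the same test with only the subbundles that come from subisocrystals of $D$. We write $\mathrm{CF}(L)$ for the statement that every weakly admissible pair over $L$ is admissible.

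Our main result (Theorem~\ref{thm:value}) says that for every subgroup $\Lambda$ of $\R$ containing $\Z$,
\begin{equation}\label{eq:value}
\mathrm{CF}(L)\text{ holds for every $L$ with value group }\Lambda
\iff \bigcap_{n\geq0}p^n\Lambda=0 .
\end{equation}
There is no assumption on the residue field or on the defect. Thus the Colmez--Fontaine theorem holds when the value group is finitely generated, or equal to $\Z_{(p)}$, or a direct sum of such groups. In geometric terms, a point of a period domain can be weakly admissible without being admissible only if its value group contains a copy of $\Z[\frac1p]$ (Corollary~\ref{cor:period}).

We deduce (\ref{eq:value}) from a criterion for individual fields (Theorem~\ref{thm:defectless}). Recall that $L$ is \emph{defectless} if the degree of each finite extension is the product of its ramification index and residue degree. If $L$ is defectless with separably closed residue field, then
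\begin{equation}\label{eq:defectless}
\mathrm{CF}(L)\iff L\text{ satisfies (H).}
\end{equation}
When the right hand side of (\ref{eq:value}) or (\ref{eq:defectless}) fails, there is already a counterexample of rank $5$ with two consecutive weights. Finally, Hartl's theorem itself does not carry over to mixed characteristic: we construct a field with residue field $\overline{\mathbb F}_p$ which satisfies (H) but not $\mathrm{CF}(L)$ (Theorem~\ref{thm:defect}).

\begin{rem}
Our starting point is the proof of the Colmez--Fontaine theorem in \cite[Ch.~10]{FF18}. It rests on Tate's theorem \cite{Ta67} that an infinitely ramified character has no period in $C$. Tate's theorem is false for general valued fields, but we show that it holds for all defectless ones. We then use the fact that $\mathrm{CF}(L)$, unlike Tate's theorem, descends along \emph{every} extension of valued fields. We may therefore replace $L$ by a maximal immediate extension, which removes the defect and keeps the value group.
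\end{rem}

In section~\ref{sec:lattices} we give a necessary and sufficient condition for $\mathrm{CF}(L)$, valid for all $L$, in terms of invariant functions on the curve (Theorem~\ref{thm:regular}). Tate's theorem is extended in section~\ref{sec:Tate}, and (\ref{eq:value}) and (\ref{eq:defectless}) are proved in section~\ref{sec:criteria}. The field with defect is constructed in section~\ref{sec:defect}, and $G$-structures are added in section~\ref{sec:G}. All valuations have rank one and all isocrystals are over $k$. We refer to \cite{FF18} for the curve and to \cite{Ku11} for the defect.

\section{Isocrystals with Lattices}\label{sec:lattices}

In this section we recall what we need about valued fields (\ref{sub:fields}), the curve (\ref{sub:curve}), and isocrystals with lattices (\ref{sub:bundles}--\ref{sub:fil}). We then characterize the fields over which weak admissibility implies admissibility (Theorem~\ref{thm:regular}).

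\subsection{}\label{sub:fields}
We will use Ax's theorem \cite{Ax70} in the following form. There is a constant $c$, depending only on $p$, such that for every $L$ and every $z\in C$, some $z_0\in L$ satisfies
\begin{equation}\label{eq:Ax}
|z-z_0|\leq c\cdot\sup_{g\in\Gal_L}|gz-z| .
\end{equation}
In particular $C^{\Gal_L}=L$. The tilt $C^\flat$ is the field of sequences $(x_n)_{n\geq0}$ in $C$ with $x_{n+1}^p=x_n$, with absolute value $|x_0|$. Its subfield $L^\flat$ of $\Gal_L$-invariants consists of the sequences in $L$. An element of $L$ which is a $p^n$-th power for all $n$ is the first term of such a sequence, since an inverse limit of non-empty finite sets is non-empty. Thus (H) means that $L^\flat$ is trivially valued. Taking norms shows that (H) passes from $L$ to its finite extensions.

\subsection{}\label{sub:curve}
Let $B$ be the Fr\'echet algebra attached to $C^\flat$ in \cite{FF18}. It is a domain containing $K$, with a Frobenius $\varphi$ extending the Frobenius $\sigma$ of $K$, a continuous action of $\Gal_L$, and an equivariant map $\theta:B\to C$. For $h\geq1$, put
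\[
E_h=W(\mathbb F_{p^h})[\tfrac1p],\qquad P_h=\bigoplus_{d\geq0}B^{\varphi^h=p^d},\qquad X_h=\mathrm{Proj}(P_h),\qquad X=X_1 .
\]
We use the following results of \cite[\S4.4, 6.2.1, 6.5.2]{FF18}.
\begin{enumerate}
\item[(a)] The degree $0$ part of $P_h$ is $E_h$. A non-zero homogeneous element of positive degree is a product of elements of degree one, uniquely up to order and $E_h^\times$. The closed points of the curve $X_h$ correspond to the $E_h$-lines in $B^{\varphi^h=p}$, and $X_h=X\otimes_{\Q_p}E_h$.
\item[(b)] The maps
\[
1+\mathfrak m_{C^\flat}\to B^{\varphi=p},\quad \epsilon\mapsto\log[\epsilon],
\qquad
\mathfrak m_{C^\flat}\to B^{\varphi^h=p},\quad x\mapsto\sum_{n\in\Z}[x^{p^{-hn}}]p^n
\]
are equivariant bijections, and the first one is $\Q_p$-linear.
\item[(c)] The kernel of $\theta$ on $B^{\varphi^h=p}$ is a line $E_ht_h$. The element $t_h$ is defined over the completed algebraic closure of $K$, and $\Gal_K$ acts on it by the Lubin--Tate character $\chi_h$, which maps onto $\cO_{E_h}^\times$. The point $\infty$ of $X$ is defined by $t=t_1$, and the points of $X_h$ above it by the $\varphi^i(t_h)$, $0\leq i<h$.
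\end{enumerate}

\begin{defn}
A \emph{homogeneous fraction} is an element $a_1/a_2$ of $\Frac(B)$, where $a_1$ and $a_2\neq0$ are homogeneous elements of some $P_h$. The field $L$ is \emph{regular} if every $\Gal_L$-invariant homogeneous fraction belongs to $K$.
\end{defn}

Homogeneous fractions are stable under products and quotients, since $P_h\subset P_{hh'}$.

\begin{lem}\label{lem:descent}
If some complete extension $M$ of $L$ is regular, so is $L$.
\end{lem}
\begin{proof}
An embedding of the completed algebraic closures gives an injection of the corresponding rings $B$. It commutes with $\varphi$ and is equivariant for $\Gal_M\to\Gal_L$. It thus sends $\Gal_L$-invariant homogeneous fractions to $\Gal_M$-invariant ones.
\end{proof}

\subsection{}\label{sub:bundles}
For an isocrystal $D$, let $\cE(D)$ be the $\Gal_L$-equivariant vector bundle on $X$ attached to the graded module $\bigoplus_d(D\otimes_KB)^{\varphi=p^d}$. The functor $\cE$ is exact and compatible with tensor products. The degree of $\cE(D)$ is $-t_N(D)$, where $t_N(D)$ is the valuation of $\det\varphi$. Its completed stalk at $\infty$ is $D\otimes_KB_\dR^+$, and its generic fiber becomes $D\otimes_K\Frac(B)$ after extension of scalars to $\Frac(B)$. We write $\cO(\lambda)=\cE(D_\lambda)$, where $D_\lambda$ is the simple isocrystal of slope $-\lambda$.

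By \cite[\S8.2]{FF18}, the $\cO(\lambda)$ are stable of slope $\lambda$, and every vector bundle on $X$ is a direct sum of them. Hence semistable bundles of slope $0$ are trivial, and Harder--Narasimhan filtrations are compatible with tensor products. By a subbundle we always mean a saturated subsheaf. It is determined by its generic fiber.

\subsection{}\label{sub:lattices}
An \emph{isocrystal with lattice} over $L$ is a pair $(D,\Xi)$, where $\Xi$ is a $\Gal_L$-stable $B_\dR^+$-lattice in $D_\dR=D\otimes_KB_\dR$. Choose a basis $(e_j)$ of $D\otimes_KB_\dR^+$ such that $(t^{-n_j}e_j)$ is a basis of $\Xi$, and put $t_H(\Xi)=\sum n_j$. Replacing the completed stalk of $\cE(D)$ at $\infty$ by $\Xi$ gives an equivariant bundle $\cE(D,\Xi)$, of degree
\[
\deg(D,\Xi)=t_H(\Xi)-t_N(D).
\]
We equip a subisocrystal $D'$ with the lattice $\Xi'=\Xi\cap D'_\dR$. Then $\cE(D',\Xi')$ is the subbundle of $\cE(D,\Xi)$ with the same generic fiber as $\cE(D')$. These subbundles are stable under intersections and saturated sums. So $(D,\Xi)$ has a unique Harder--Narasimhan filtration by subisocrystals, for the slope function $\deg/\dim$.

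We say that $(D,\Xi)$ is \emph{weakly admissible} if $\deg(D,\Xi)=0$ and $\deg(D',\Xi')\leq0$ for all $D'$. We say that it is \emph{admissible} if $\cE(D,\Xi)$ is trivial. Admissible pairs are weakly admissible, and for them
\[
V(D,\Xi)=H^0(X,\cE(D,\Xi))=\bigl(D\otimes_KB[\tfrac1t]\bigr)^{\varphi=1}\cap\Xi
\]
is a continuous $\Q_p$-linear representation of $\Gal_L$, of dimension $\dim_KD$.

\subsection{}\label{sub:fil}
The Hodge filtration of $\Xi$ is defined by letting $\Fil^i$ be the image of $t^i\Xi\cap(D\otimes_KB_\dR^+)$ in $D_C$. It is $\Gal_L$-stable, hence defined over $L$, and its degree is $t_H(\Xi)$. The Hodge filtration of $\Xi'$ is contained in the filtration induced on $D'_L$. Therefore $(D,\Xi)$ is weakly admissible as soon as $(D,\Fil)$ is weakly admissible in Fontaine's sense.

Call $\Xi$ \emph{minuscule} if the $n_j$ take at most two values, which are consecutive. Minuscule lattices correspond bijectively to filtrations on $D_L$ with at most two, consecutive, weights, and for them the two notions of weak admissibility agree. If $L/K$ is finite, all stable lattices correspond bijectively to filtrations on $D_L$, and $V$ is Fontaine's functor $V_{\mathrm{cris}}$ \cite[Ch.~10]{FF18}.

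\subsection{}
We can now state the general criterion.

\begin{thm}\label{thm:regular}
The following conditions on $L$ are equivalent:
\begin{enumerate}
\item[$(1)$] $L$ is regular.
\item[$(2)$] For every isocrystal $D$, each $\Gal_L$-stable subbundle of $\cE(D)$ equals $\cE(D')$ for a subisocrystal $D'$ of $D$.
\item[$(3)$] For every $(D,\Xi)$ over $L$, the Harder--Narasimhan filtration of $\cE(D,\Xi)$ is the image of that of $(D,\Xi)$.
\item[$(4)$] Every weakly admissible $(D,\Xi)$ over $L$ is admissible.
\end{enumerate}
\end{thm}
\begin{proof}
Assume $(2)$. The steps of the Harder--Narasimhan filtration of $\cE(D,\Xi)$ are $\Gal_L$-stable by uniqueness, so they come from subisocrystals. The graded pieces of the resulting filtration on $(D,\Xi)$ have decreasing slopes, and they are semistable because their bundles are. This gives $(3)$. Next, $(3)\Rightarrow(4)$ because semistable bundles of slope $0$ are trivial. The implications $(1)\Rightarrow(2)$ and $(4)\Rightarrow(1)$ are proved in \ref{sub:12} and \ref{sub:41}.
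\end{proof}

\begin{cor}
If $L$ is regular, $V$ is a fully faithful $\otimes$-functor from weakly admissible pairs over $L$ to representations of $\Gal_L$. Its image is stable under subobjects.
\end{cor}
\begin{proof}
We have $\cE(D,\Xi)=V(D,\Xi)\otimes\cO_X$ by $(4)$, so $V$ is a faithful $\otimes$-functor. A subrepresentation defines a stable subbundle, which comes from a subisocrystal by $(2)$. Applying this to the graph of a morphism shows that $V$ is full.
\end{proof}

\subsection{$(1)\Rightarrow(2)$}\label{sub:12}
By the Dieudonn\'e--Manin theorem, $D$ has a basis $(e_i)$ with $\varphi^he_i=p^{d_i}e_i$ for some $h\geq1$ and $d_i\in\Z$. The coordinates of a rational section of $\cE(D)$ in such a basis are homogeneous fractions. The same holds for $\wedge^rD$ and the induced basis.

Let $\cF\subset\cE(D)$ be a stable subbundle of rank $r$. Its generic fiber spans a subspace $U$ of $D\otimes_K\Frac(B)$ which is stable under $\varphi$ and $\Gal_L$. The ratios of the Pl\"ucker coordinates of $U$ are $\Gal_L$-invariant. They are homogeneous fractions, as they can be computed from a rational section of $\det\cF\subset\cE(\wedge^rD)$. So they belong to $K$, and $U=D'\otimes_K\Frac(B)$ for a $K$-subspace $D'$ of $D$. This subspace is $\varphi$-stable, and $\cF=\cE(D')$ since both have the same generic fiber.

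\subsection{$(4)\Rightarrow(1)$}\label{sub:41}
Let $f=a_1/a_2\notin K$ be invariant, with $a_1$ and $a_2$ homogeneous in $P_h$, of degrees $d_1$ and $d_2$, and without common factor. Let $\pi:X_h\to X$ be the projection and put $\cV=\cO_{X_h}(d_1)\oplus\cO_{X_h}(d_2)$. Then $\pi_*\cV=\cE(D)$, where $D$ is induced from the $\sigma^h$-isocrystal
\[
D^0=(K,p^{-d_1}\sigma^h)\oplus(K,p^{-d_2}\sigma^h).
\]
The field $E_h$ acts on the isocrystal $D$, with $D^0$ as one of its eigenspaces. The section $(a_1,a_2)$ of $\cV$ vanishes nowhere. It spans a line subbundle $\cL$ of degree $0$, which is $\Gal_L$-stable because $f$ is invariant.

Choose a point $\infty_0$ of $X_h$ above $\infty$. It is fixed by $\Gal_L$. Put
\[
\cV'=\cL(\infty_0)+\cV\bigl(-(d_1+d_2+1)\infty_0\bigr).
\]
This is an extension of a line bundle of degree $-1$ by $\cL(\infty_0)$, which has degree $1$. Hence $\cL(\infty_0)$ is its only line subbundle of positive degree. We have $\pi_*\cV'=\cE(D,\Xi)$ for a stable lattice $\Xi$ preserved by $E_h$. Since $\pi_*$ preserves degrees, $(D,\Xi)$ has degree $0$ and is not admissible.

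Suppose that it is not weakly admissible. The first step $D'$ of its Harder--Narasimhan filtration is then a proper subisocrystal of positive degree, and it is $E_h$-stable by uniqueness. So $\cE(D',\Xi')$ is the direct image of a line subbundle of $\cV'$ of positive degree, which must be $\cL(\infty_0)$. Thus $(a_1,a_2)$ lies in the $\Frac(B)$-span of the $K$-line $D'\cap D^0$, and $f\in K$. This contradiction shows that $(4)$ fails.

\section{Tate's Theorem}\label{sec:Tate}

In this section we prove the following result, which is due to Tate \cite{Ta67} for discrete valuations with perfect residue field.

\begin{thm}\label{thm:Tate}
Suppose that $L$ is defectless, with separably closed residue field. Let $\chi:\Gal_L\to\Z_p^\times$ be a continuous character. If there is a $u\in C^\times$ such that $gu=\chi(g)u$ for all $g\in\Gal_L$, then $\chi$ has finite image.
\end{thm}

\begin{rem}
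He \cite{He25} has extended Tate's computations of Galois cohomology to other classes of non-discrete valuation fields, using modules of differentials. We need arbitrary characters, and our argument is elementary. Lemma~\ref{lem:monotone} below is a weak form, valid for non-discrete valuations, of an inequality of Hyodo \cite{Hy87} for cyclic extensions of degree $p^2$.
\end{rem}

\subsection{}
The assumptions on $L$ pass to its finite extensions. For such an extension $N$ and an $L$-linear endomorphism $T$ of $N$, let $\|T\|_N$ be the supremum of $|Tx|/|x|$ over $x\in N^\times$. The next lemma is the only place where we use that $L$ is defectless.

\begin{lem}\label{lem:small}
Let $s$ be an automorphism of $N/L$ whose order is a power of $p$. Then $\|s-1\|_N<1$.
\end{lem}
\begin{proof}
The residue extension is purely inseparable, so $s$ acts trivially on the residue field of $N$. For $x\in N^\times$, the residue class of the unit $sx/x$ is then a root of unity of $p$-power order. It therefore equals $1$, and $|sx-x|<|x|$.

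Multiply lifts of a basis of the residue extension by elements whose absolute values represent $|N^\times|/|L^\times|$. This gives an orthogonal family in $N$, which is a basis because $N/L$ has no defect. The norm $\|s-1\|_N$ is the maximum of $|sx-x|/|x|$ over this finite basis.
\end{proof}

\begin{lem}\label{lem:monotone}
Let $N/L$ be cyclic of degree $p^2$, with generator $s$ and intermediate field $M$ of degree $p$. Then
\[
\|s^p-1\|_N\leq\max\bigl(\|s-1\|_M,|p|\bigr).
\]
\end{lem}
\begin{proof}
Put $\alpha=\|s-1\|_N$, $\beta=\|s^p-1\|_N$ and $\delta=\|s-1\|_M$. For $y\in N^\times$, let $z=sy/y-1$, so that $|z|\leq\alpha<1$. The conjugates of $z$ over $M$ are within $\alpha\beta$ of $z$. Hence
\[
\bigl|\Nm_{N/M}(1+z)-1-z^p\bigr|\leq\max(\alpha\beta,|p|).
\]
On the other hand, $\Nm_{N/M}(1+z)=s(\Nm_{N/M}y)/\Nm_{N/M}y$ is within $\delta$ of $1$. Taking the supremum over $y$, we obtain $\alpha^p\leq\max(\delta,\alpha\beta,|p|)$. Since $s^p-1\equiv(s-1)^p$ modulo $p\Z[s]$, we also have $\beta\leq\max(\alpha^p,|p|)$. Therefore $\beta\leq\max(\delta,\alpha\beta,|p|)$. But $\alpha\beta<\beta$ by Lemma~\ref{lem:small}, and the result follows.
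\end{proof}

\subsection{}
We now prove Theorem~\ref{thm:Tate}. Suppose that $\chi$ has infinite image. After a finite extension of $L$, there is a $u_0\in L$ with $|u/u_0-1|<1$, and $\chi$ takes values in $1+p^2\Z_p$. A suitable $\Q_p$-multiple $\ell$ of $\log(u/u_0)$ then satisfies
\[
g\ell=\ell+\lambda(g)\qquad(g\in\Gal_L)
\]
for a continuous surjective homomorphism $\lambda:\Gal_L\to\Z_p$. Let $L_n$ be the fixed field of $\lambda^{-1}(p^n\Z_p)$, and choose $\gamma\in\Gal_L$ with $\lambda(\gamma)=1$.

By (\ref{eq:Ax}) for $L_n$, there is an $\ell_n\in L_n$ with $|\ell-\ell_n|\leq c|p|^n$. Put
\[
\xi_n=p^{-n}(\gamma-1)(\ell-\ell_n)=p^{-n}\bigl(1-(\gamma-1)\ell_n\bigr).
\]
The first expression shows that $|\xi_n|\leq c$. The second shows that $\xi_n\in L_n$ and $\Tr_{L_n/L}(\xi_n)=1$.

Put $\delta_n=\|\gamma^{p^{n-1}}-1\|_{L_n}$ and $\delta=\max(\delta_1,|p|)$. Then $\delta<1$ by Lemma~\ref{lem:small}. Applying Lemma~\ref{lem:monotone} to $L_{n+1}/L_{n-1}$, we find by induction that $\delta_n\leq\delta$ for all $n\geq1$. The operator $\Tr_{L_n/L_{n-1}}$ is congruent to $p$ modulo $(\gamma^{p^{n-1}}-1)\Z[\gamma]$, so its norm is at most $\delta$. Therefore
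\[
1=|\Tr_{L_n/L}(\xi_n)|\leq c\,\delta^n
\]
for all $n$, which is absurd. \qed

\section{Regular Fields}\label{sec:criteria}

In this section we compare regularity with Hartl's condition (\ref{sub:exotic}, \ref{sub:five}), and prove our two main results (Theorems~\ref{thm:defectless} and \ref{thm:value}).

\subsection{}\label{sub:exotic}
A field which satisfies (H) but is not regular has a second fixed point on the curve, after a finite extension.

\begin{prop}\label{prop:exotic}
Suppose that $L$ satisfies $(\mathrm H)$ and is not regular. There are a finite extension $L'$ of $L$, a continuous character $\chi:\Gal_{L'}\to\Z_p^\times$ and an element $\epsilon\in1+\mathfrak m_{C^\flat}$ such that
\[
\theta(\log[\epsilon])\neq0\qquad\text{and}\qquad g\epsilon=\epsilon^{\chi(g)}\quad\text{for all }g\in\Gal_{L'}.
\]
\end{prop}
\begin{proof}
Let $f\notin K$ be an invariant homogeneous fraction for $P_h$. By \ref{sub:curve}(a), its zeros and poles form a finite, non-empty, $\Gal_L$-stable set $S$ of closed points of $X_h$.

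Suppose first that $S$ lies above $\infty$. Then $f$ is an $E_h^\times$-multiple of $\prod_i\varphi^i(t_h)^{n_i}$, with $n_i\in\Z$ not all zero. So $\Gal_K$ acts on $f$ by $\psi=\prod_i\sigma^i(\chi_h)^{n_i}$. This character has infinite image, because $\sum n_i\sigma^i$ is a non-zero endomorphism of $E_h$. It is trivial on $\Gal_L$, so $L$ contains the abelian extension of $K$ cut out by $\psi$. In particular $L$ contains a $\Z_p$-extension of $K$, which is totally ramified since $k$ is algebraically closed. The completion of such an extension has a non-trivially valued tilt, which contains its field of norms \cite[\S4.2]{Wi83}. This contradicts (H).

So the image of $S$ in $X$ contains a point other than $\infty$, with finite $\Gal_L$-orbit. By \ref{sub:curve}(b) and (c), this point is defined by some $\log[\epsilon]$ with $u=\theta(\log[\epsilon])\neq0$. Its stabilizer consists of the $g$ such that $g\epsilon=\epsilon^{\chi(g)}$ for some $\chi(g)\in\Q_p^\times$. Then $gu=\chi(g)u$, so $\chi(g)\in\Z_p^\times$. The stabilizer is closed because $\epsilon^{\Z_p^\times}$ is compact. It has finite index, hence it equals $\Gal_{L'}$ for a finite extension $L'$. Finally, $\chi(g)=gu/u$ is continuous.
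\end{proof}

\subsection{}\label{sub:five}
For the converse we use Hartl's example \cite{Ha13}, keeping track of its field of definition.

\begin{prop}\label{prop:five}
If $L$ does not satisfy $(\mathrm H)$, there is a minuscule lattice $\Xi$ over $L$ such that $(D_{2/5},\Xi)$ is weakly admissible but not admissible.
\end{prop}
\begin{proof}
The isocrystal $\mathrm{Hom}(D_{1/3},D_{2/5})$ is isomorphic to $D_{1/15}$. Hence
\[
\mathrm{Hom}\bigl(\cO(\tfrac13),\cO(\tfrac25)\bigr)\simeq B^{\varphi^{15}=p}
\]
as $\Gal_L$-modules. There is an $x\in L^\flat$ with $0<|x|<1$, so \ref{sub:curve}(b) provides a non-zero equivariant morphism $s:\cO(\frac13)\to\cO(\frac25)$. Its fiber at $\infty$ is an equivariant map $D_{1/3}\otimes C\to D_{2/5}\otimes C$, which is therefore defined over $L$.

Choose a three-dimensional subspace $W$ of $D_{2/5}\otimes L$ which contains the image of this map. Let $\Xi\subset D_{2/5}\otimes B_\dR^+$ be the inverse image of $W_C$. It has colength $2$, so $\deg(D_{2/5},\Xi)=0$. The pair is weakly admissible because $D_{2/5}$ is simple. But $s$ factors through $\cE(D_{2/5},\Xi)$, and there is no non-zero morphism from $\cO(\frac13)$ to a trivial bundle.
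\end{proof}

\subsection{}
This settles the case of defectless fields.

\begin{thm}\label{thm:defectless}
Suppose that $L$ is defectless, with separably closed residue field. The following conditions are equivalent:
\begin{enumerate}
\item[$(\mathrm H)$] Every $x\in L^\times$ which is a $p^n$-th power for all $n$ satisfies $|x|=1$.
\item[$(1)$] $L$ is regular.
\item[$(4)$] Every weakly admissible $(D,\Xi)$ over $L$ is admissible.
\item[$(4_{\min})$] Every weakly admissible $(D,\Xi)$ over $L$ with $\Xi$ minuscule is admissible.
\end{enumerate}
\end{thm}
\begin{proof}
We have $(1)\Rightarrow(4)\Rightarrow(4_{\min})$ by Theorem~\ref{thm:regular}, and $(4_{\min})\Rightarrow(\mathrm H)$ by Proposition~\ref{prop:five}. Suppose that (H) holds and $(1)$ does not, and let $L'$, $\chi$, $\epsilon$ be as in Proposition~\ref{prop:exotic}. Theorem~\ref{thm:Tate} applies to $L'$ and $u=\theta(\log[\epsilon])$, so $\chi$ has finite image. Then $\epsilon-1$ belongs to the tilt of a finite extension of $L$, and $0<|\epsilon-1|<1$. This contradicts (H), which passes to finite extensions.
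\end{proof}

\subsection{}
We now remove all assumptions on the residue field and the defect.

\begin{thm}\label{thm:value}
Let $\Lambda$ be a subgroup of $\R$ containing $\Z$. The following conditions are equivalent:
\begin{enumerate}
\item[$(0)$] $\bigcap_np^n\Lambda=0$.
\item[$(1)$] Every complete extension $L$ of $K$ with value group $\Lambda$ is regular.
\item[$(4)$] Over every such $L$, weakly admissible pairs are admissible.
\item[$(4_{\min})$] Over every such $L$, weakly admissible minuscule pairs are admissible.
\end{enumerate}
\end{thm}
\begin{proof}
Again $(1)\Rightarrow(4)\Rightarrow(4_{\min})$ by Theorem~\ref{thm:regular}.

Assume $(0)$ and let $L$ have value group $\Lambda$. Adjoining a root of a monic lift of an irreducible polynomial over the residue field does not change the value group. By transfinite induction, $L$ thus has an extension with value group $\Lambda$ and algebraically closed residue field. Let $M$ be a maximal immediate extension of the latter. It exists by a theorem of Krull, and maximal valued fields are complete and defectless (see \cite{Ku11}). If $x\in M^\times$ is a $p^n$-th power for all $n$, then $v(x)\in\bigcap p^n\Lambda=0$. So $M$ satisfies (H), and it is regular by Theorem~\ref{thm:defectless}. Then $L$ is regular by Lemma~\ref{lem:descent}.

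Suppose finally that $\bigcap p^n\Lambda$ contains some $\lambda_0\neq0$. Let $R$ be the quotient of the group algebra $K[T^\lambda:\lambda\in\Lambda]$ by $T^1-p$. Its elements are uniquely written as finite sums $\sum a_\lambda T^\lambda$ over a set of representatives of $\Lambda/\Z$. The numbers $v(a_\lambda)+\lambda$ attached to the non-zero terms are pairwise distinct, so their minimum is a valuation on $R$. The completed fraction field $L$ of $R$ has value group $\Lambda$. It does not satisfy (H), because of $T^{\lambda_0}$. So $(4_{\min})$ fails by Proposition~\ref{prop:five}.
\end{proof}

\section{A Field with Defect}\label{sec:defect}

In this section $k=\overline{\mathbb F}_p$. We show that the defect cannot be ignored in Theorem~\ref{thm:defectless}.

\begin{thm}\label{thm:defect}
There is a complete extension $L$ of $K$, with residue field $k$, which satisfies $(\mathrm H)$ and carries a weakly admissible pair $(D,\Xi)$ of rank $2$ that is not admissible.
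\end{thm}

We start from a field $F$ of characteristic $p$, with an action of $\Gamma=1+p^2\Z_p$ that has an invariant homogeneous fraction but no non-constant invariant element (\ref{sub:F}). We then realize $F$ as the tilt of the completion of a $\Gamma$-extension of some $L$ (\ref{sub:M}--\ref{sub:end}).

\subsection{}\label{sub:F}
Choose $\varrho_1,\varrho_2\in(0,1)$ such that $\varrho_1$, $\varrho_2$ and $|p|$ are multiplicatively independent. Let $F_0$ be the completion of $k(x_1,x_2)$ for the monomial absolute value with $|x_i|=\varrho_i$, and let $F$ be the completion of its perfection. Put $\epsilon_i=1+x_i$. The rule $g(\epsilon_i)=\epsilon_i^g$ defines a continuous isometric action of $\Gamma$ on $F$. For $g\in\Gamma\cap(1+p^n\Z_p)$ we have $|gx_i/x_i-1|\leq\varrho_i^{p^n-1}$, and therefore
\begin{equation}\label{eq:F0}
|ga/a-1|\leq\max(\varrho_1,\varrho_2)^{p^n-1}\qquad(a\in F_0^\times).
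\end{equation}
The next proof uses the familiar decomposition from the theory of $(\varphi,\Gamma)$-modules, in two variables.

\begin{lem}\label{lem:F}
$F^\Gamma=k$.
\end{lem}
\begin{proof}
Let $I_n=(p^{-n}\Z\cap[0,1))^2$ and $I=\bigcup I_n$. The monomials $x^\nu$, $\nu\in I_n$, form an orthogonal basis of $F_0^{1/p^n}$ over $F_0$, with $\varrho_1\varrho_2\leq|x^\nu|\leq1$. The $\epsilon^\nu$, $\nu\in I_n$, span the same $\mathbb F_p$-vector space. Hence $y=\sum a_\nu\epsilon^\nu$, with $a_\nu\in F_0$, satisfies
\[
\varrho_1\varrho_2\max|a_\nu|\leq|y|\leq\max|a_\nu| .
\]
So every $y\in F$ has a unique expansion $\sum_{\nu\in I}a_\nu\epsilon^\nu$ with $a_\nu\to0$. The group $\Gamma$ permutes the lines $F_0\epsilon^\nu$, through its action on $I\simeq(\Q_p/\Z_p)^2$.

Suppose that $y$ is invariant, and that $a_\nu\neq0$ for some $\nu$ with exact denominator $p^n$, $n\geq2$. Then $g=1+p^n$ preserves $F_0\epsilon^\nu$, so it fixes $a_\nu\epsilon^\nu$. This gives $ga_\nu/a_\nu=\epsilon^{-p^n\nu}$. Since $p^n\nu$ is not divisible by $p$, the series $\epsilon^{-p^n\nu}-1$ has a non-zero linear term, and its absolute value is at least $\min(\varrho_1,\varrho_2)$. By (\ref{eq:F0}), $n$ is at most some $n_0$ independent of $y$. Thus $F^\Gamma\subset F_0^{1/p^{n_0}}$. As $F^\Gamma$ is perfect, it is contained in $\bigcap_jF_0^{p^j}=k$.
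\end{proof}

\subsection{}\label{sub:M}
Let $M_0$ be the completion of $W(\cO_F)[1/p,1/[x_1]]$ for the Gauss norm
\[
\Bigl|\sum[a_n]p^n\Bigr|=\max|a_n||p|^n,
\]
which is multiplicative \cite[\S1.4]{FF18}. No non-trivial power of $|p|$ lies in $|F^\times|$. So each non-zero element has a single dominant term, and $M_0$ is a field. It contains $K$, and $\Gamma$ acts on it continuously by $K$-linear isometries.

By a \emph{monomial field} we mean a complete extension $M$ of $M_0$, with a continuous isometric action of $\Gamma$ extending that on $M_0$, which contains a countable family $(T_i)$ of non-zero elements with the following two properties:
\begin{enumerate}
\item[(i)] the $|T_i|$ are multiplicatively independent modulo $|F^\times|$;
\item[(ii)] the finite sums $\sum_m[a_m]T^m$, over distinct Laurent monomials $T^m$ and with $a_m\in F$, are dense in $M$.
\end{enumerate}
For instance $M_0$ is monomial, with the single element $T=p$. The non-zero terms of a sum as in (ii) have distinct absolute values. It follows that a monomial field has residue field $k$, and that $|M^\times|/|F^\times|$ is free. Moreover $|M^\times|$ is countable and $M$ has a countable dense subset.

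\begin{lem}\label{lem:tilt}
If $M$ is monomial, $a\mapsto([a^{1/p^n}])_n$ is an isomorphism $F\simeq M^\flat$.
\end{lem}
\begin{proof}
The Teichm\"uller map is additive modulo $p$. It identifies the quotient of $\cO_F$ by $\{a:|a|\leq|p|\}$ with a subring $A$ of $\cO_M/p$. Taking inverse limits under Frobenius, it suffices to show that each $y\in\cO_M$ with $p^n$-th roots for all $n$ reduces into $A$.

For $y\in\cO_M$, let $d(y)$ be the infimum of $\max(|y-[a]|,|p|)$ over $a\in\cO_F$. By (ii), we have $y\equiv[a]+w$ modulo $p$, where $a\in\cO_F$ and either $w=0$ or $|w|\notin|F^\times|$. For any such decomposition, $d(y)=\max(|w|,|p|)$. Now $y^p\equiv[a^p]+w^p$ is another such decomposition, so $d(y^p)=\max(d(y)^p,|p|)$.

If $y$ does not reduce into $A$, then $d(y)>|p|$, and $d(y)$ has non-trivial class in $|M^\times|/|F^\times|$. If moreover $y=y_n^{p^n}$ for all $n$, then $d(y)=d(y_n)^{p^n}$ with $d(y_n)\in|M^\times|$. This is impossible in a free abelian group.
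\end{proof}

\begin{lem}\label{lem:smooth}
Let $M$ be monomial, $z\in M$ and $r>0$. There are a $\Gamma$-equivariant monomial extension $M'$ of $M$ and an element $z'\in M'$, fixed by an open subgroup of $\Gamma$, with $|z'-z|<r$. The family $(T_i)$ of $M'$ extends that of $M$.
\end{lem}
\begin{proof}
Let $\gamma$ be a topological generator of $\Gamma$. Choose a power $N$ of $p$ such that $|\gamma^Nz-z|\leq|p|r$. Choose real numbers
\[
r>r_0>r_1>\dots>r_{N-1}>|p|r
\]
which are multiplicatively independent modulo $|M^\times|$. Let $M'$ be the completion of $M(S_0,\dots,S_{N-1})$ for the Gauss norm with $|S_i|=r_i$. Laurent polynomials in the $S_i$ are dense in $M'$, so (i) and (ii) hold once the $S_i$ are added to the $T_i$. Put
\[
S_N=z-\gamma^Nz-\sum_{0<i<N}\binom NiS_i,\qquad\text{so that }|S_N|\leq|p|r<r_{N-1}.
\]
Extend $\gamma$ by $\gamma S_i=S_i+S_{i+1}$ for $0\leq i<N$. This affine substitution is invertible, as its linear part is integral and unipotent modulo $p$. It is isometric, as $|\gamma S_i/S_i-1|<1$.

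We have $S_i=(\gamma-1)^iS_0$ for $i\leq N$, hence
\[
\gamma^NS_0=\sum_{i=0}^N\binom NiS_i=S_0+z-\gamma^Nz .
\]
Thus $z'=z+S_0$ is fixed by $\gamma^N$, and $|z'-z|=r_0<r$. The field $M'$ is topologically generated over $M$ by the conjugates of $z'$. So $\gamma^{p^j}$ tends pointwise to the identity on $M'$, and the action of $\gamma$ extends to a continuous action of $\Gamma$.
\end{proof}

\subsection{}\label{sub:end}
We now prove Theorem~\ref{thm:defect}. Starting from $M_0$, apply Lemma~\ref{lem:smooth} repeatedly to get $M_0\subset M_1\subset\cdots$. By a diagonal enumeration, we may arrange to treat every pair $(z,1/n)$ with $z$ in a countable dense subset of some $M_j$. The completion $M$ of the union is monomial, and the elements fixed by an open subgroup of $\Gamma$ are dense in $M$.

Put $L=M^\Gamma$. It is a complete extension of $K$ with residue field $k$. The fixed field of each open subgroup is a finite Galois extension of $L$. So $M$ embeds in the completed algebraic closure $C$ of $L$, and $\Gal_L$ acts on $M$ through $\Gamma$. By Lemmas~\ref{lem:tilt} and \ref{lem:F}, $L^\flat=F^\Gamma=k$. Thus $L$ satisfies (H).

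On the other hand, $\Gal_L$ acts on $\log[\epsilon_1]$ and $\log[\epsilon_2]$ by the same character. So $f=\log[\epsilon_1]/\log[\epsilon_2]$ is an invariant homogeneous fraction. If $f$ belonged to $K$, it would belong to $K^{\sigma=1}=\Q_p$, and $\epsilon_1=\epsilon_2^f$. This would make $\varrho_1$ a rational power of $\varrho_2$, which it is not. The construction of \ref{sub:41}, with $h=1$, now gives the required pair. \qed

\begin{rem}
This lattice is not minuscule: its weights are $1$ and $-3$. Hartl's theorem in equal characteristic applies to all lattices, so its literal analog is false. We do not know whether (H) implies $(4_{\min})$ for fields with defect and algebraically closed residue field.
\end{rem}

\section{$G$-Isocrystals}\label{sec:G}

In this section we add $G$-structures. Over a regular field, admissibility joins the list of criteria for weak admissibility given in \cite[\S4]{Co19}, whose formalism we follow.

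\subsection{}
Let $G$ be a connected reductive group over $\Q_p$, and let $V_K$ be the natural fiber functor from $\Rep(G)$ to $K$-vector spaces. Fix $b\in G(K)$ and a $\Gal_L$-fixed point $x$ of $G(B_\dR)/G(B_\dR^+)$. Each $\rho\in\Rep(G)$ gives an isocrystal with lattice
\[
D(\rho)=(V_K(\rho),\rho(b)\sigma),\qquad\Xi(\rho)=\rho(x)\cdot\bigl(V_K(\rho)\otimes_KB_\dR^+\bigr).
\]
We write $\cE(\rho)$ for the associated bundle. Then $\rho\mapsto\cE(\rho)$ is an exact $\otimes$-functor.

Fix a faithful $\tau\in\Rep(G)$. For a $\varphi$-stable $\Q$-filtration $\cF$ on $V_K$, put
\[
\deg_\tau(\cF)=\sum_{\gamma\in\Q}\gamma\cdot\deg\Gr^\gamma_\cF(\tau),
\]
where the graded pieces carry the lattices induced by $\Xi(\tau)$.

\begin{thm}\label{thm:G}
Suppose that $L$ is regular, for instance that $\bigcap_np^nv(L^\times)=0$. There is a $\varphi$-stable $\Q$-filtration $\cF_{HN}$ on $V_K$ which induces, for every $\rho$, the Harder--Narasimhan filtrations of both $(D(\rho),\Xi(\rho))$ and $\cE(\rho)$. Moreover, the following conditions are equivalent:
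\begin{enumerate}
\item[$(1_\rho)$] $(D(\rho),\Xi(\rho))$ is weakly admissible for every $\rho\in\Rep(G)$.
\item[$(1_\tau)$] $(D(\tau),\Xi(\tau))$ is weakly admissible.
\item[$(2)$] $\deg_\tau(\cF)\leq0$ for every $\varphi$-stable $\Q$-filtration $\cF$ on $V_K$.
\item[$(3_\rho)$] $\cE(\rho)$ is trivial for every $\rho\in\Rep(G)$.
\item[$(3_\tau)$] $\cE(\tau)$ is trivial.
\end{enumerate}
\end{thm}
\begin{proof}
Index Harder--Narasimhan filtrations by their slopes. By Theorem~\ref{thm:regular}, that of $\cE(\rho)$ comes from that of $(D(\rho),\Xi(\rho))$, which we call $\cF_{HN}(\rho)$. The former is functorial and compatible with tensor products (\ref{sub:bundles}). A subisocrystal is determined by the generic fiber of its bundle, so the latter has the same properties. It is exact because $\Rep(G)$ is semisimple. This defines $\cF_{HN}$.

Clearly $(3_\rho)\Rightarrow(1_\rho)\Rightarrow(1_\tau)$. If $\cF(\tau)$ has jumps $\gamma_1<\dots<\gamma_n$, then
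\[
\deg_\tau(\cF)=\gamma_1\deg(D(\tau),\Xi(\tau))+\sum_{i=2}^n(\gamma_i-\gamma_{i-1})\deg\cF^{\gamma_i}(\tau),
\]
so $(1_\tau)\Rightarrow(2)$. Next,
\[
\deg_\tau(\cF_{HN})=\sum_\gamma\gamma^2\dim_K\Gr^\gamma_{\cF_{HN}}(\tau).
\]
Thus $(2)$ forces $\cE(\tau)$ to be semistable of slope $0$, which is $(3_\tau)$. Finally, every $\rho$ is a direct summand of a sum of tensor products of copies of $\tau$ and its dual. Hence $(3_\tau)\Rightarrow(3_\rho)$.
\end{proof}

\subsection{}
Take $k=\overline{\mathbb F}_p$ and let $\mu$ be a minuscule cocharacter of $G$. Let $\mathbf F$ be the Berkovich analytification of the flag variety of $\mu$, over the compositum of $K$ and the reflex field. Let $\mathbf F^{wa}\subset\mathbf F$ be the period domain of $(G,b,\mu)$ \cite{RZ96}.

A point $z$ of $\mathbf F$, with completed residue field $L=\mathcal H(z)$, lifts uniquely to a point $x$ of the Schubert cell of $\mu$ in $G(B_\dR)/G(B_\dR^+)$ \cite[19.4.2]{SW20}. This lift is fixed by $\Gal_L$, and its Hodge filtration is $z$. The admissible locus $\mathbf F^a\subset\mathbf F^{wa}$ consists of the points for which $(3_\rho)$ holds.

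\begin{cor}\label{cor:period}
The value group of every point of $\mathbf F^{wa}\setminus\mathbf F^a$ contains a subgroup isomorphic to $\Z[\frac1p]$. In particular, every weakly admissible point with finitely generated value group is admissible. This includes all weakly admissible Abhyankar points of all closed subvarieties of $\mathbf F$.
\end{cor}
\begin{proof}
A point of $\mathbf F^{wa}$ satisfies $(1_\rho)$ by \ref{sub:fil}. If its value group contains no copy of $\Z[\frac1p]$, its completed residue field is regular by Theorem~\ref{thm:value}, and $(3_\rho)$ holds by Theorem~\ref{thm:G}.
\end{proof}

When $(G,b,\mu)$ comes from a Rapoport--Zink space, $\mathbf F^a$ is the image of the period morphism \cite{Fa10,Ha13}. The weakly admissible points whose value group contains no copy of $\Z[\frac1p]$ are then Hodge filtrations of $p$-divisible groups.

\begin{thebibliography}{99}

\bibitem{Ax70}
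J.~Ax.
\newblock Zeros of polynomials over local fields---the Galois action.
\newblock {\em J. Algebra}, 15:417--428, 1970.

\bibitem{Br06}
O.~Brinon.
\newblock Repr\'esentations cristallines dans le cas d'un corps r\'esiduel imparfait.
\newblock {\em Ann. Inst. Fourier}, 56:919--999, 2006.

\bibitem{CFS21}
M.~Chen, L.~Fargues, and X.~Shen.
\newblock On the structure of some $p$-adic period domains.
\newblock {\em Camb. J. Math.}, 9:213--267, 2021.

\bibitem{CF00}
P.~Colmez and J.-M. Fontaine.
\newblock Construction des repr\'esentations $p$-adiques semi-stables.
\newblock {\em Invent. Math.}, 140:1--43, 2000.

\bibitem{Co19}
C.~Cornut.
\newblock Mazur's inequality and Laffaille's theorem.
\newblock {\em Math. Ann.}, 374, 2019.

\bibitem{Fa10}
G.~Faltings.
\newblock Coverings of $p$-adic period domains.
\newblock {\em J. Reine Angew. Math.}, 643:111--139, 2010.

\bibitem{FF18}
L.~Fargues and J.-M. Fontaine.
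\newblock Courbes et fibr\'es vectoriels en th\'eorie de Hodge $p$-adique.
\newblock {\em Ast\'erisque}, 406, 2018.

\bibitem{Ha11}
U.~Hartl.
\newblock Period spaces for Hodge structures in equal characteristic.
\newblock {\em Ann. of Math.}, 173:1241--1358, 2011.

\bibitem{Ha13}
U.~Hartl.
\newblock On a conjecture of Rapoport and Zink.
\newblock {\em Invent. Math.}, 193:627--696, 2013.

\bibitem{He25}
T.~He.
\newblock The $p$-adic Galois cohomology of valuation fields.
\newblock arXiv:2502.14858.

\bibitem{Hy87}
O.~Hyodo.
\newblock Wild ramification in the imperfect residue field case.
\newblock {\em Adv. Stud. Pure Math.}, 12:287--314, 1987.

\bibitem{Ku11}
F.-V. Kuhlmann.
\newblock The defect.
\newblock In {\em Commutative Algebra: Noetherian and Non-Noetherian Perspectives}, pages 277--318. Springer, 2011.

\bibitem{RZ96}
M.~Rapoport and Th.~Zink.
\newblock {\em Period spaces for $p$-divisible groups}.
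\newblock Ann. of Math. Studies 141, Princeton University Press, 1996.

\bibitem{SW20}
P.~Scholze and J.~Weinstein.
\newblock {\em Berkeley lectures on $p$-adic geometry}.
\newblock Ann. of Math. Studies 207, Princeton University Press, 2020.

\bibitem{Ta67}
J.~Tate.
\newblock $p$-divisible groups.
\newblock In {\em Proc. Conf. Local Fields (Driebergen, 1966)}, pages 158--183. Springer, 1967.

\bibitem{Vi24}
E.~Viehmann.
\newblock On Newton strata in the $B_{\mathrm{dR}}^+$-Grassmannian.
\newblock {\em Duke Math. J.}, 173, 2024.

\bibitem{Wi83}
J.-P. Wintenberger.
\newblock Le corps des normes de certaines extensions infinies de corps locaux; applications.
\newblock {\em Ann. Sci. \'Ecole Norm. Sup.}, 16:59--89, 1983.

\end{thebibliography}

\end{document}
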